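\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\et}{{\text{\rm \'et}}}
\newcommand{\by}{\xrightarrow}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
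\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{The cokernel of the $l$-adic norm residue map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kahn has stated that, on a smooth variety over a finite field, $H^n_\cont(-,\Z_l(n))$ is spanned by symbols locally for the Zariski topology. We deduce this statement from a case of Parshin's conjecture by a short argument, and prove it unconditionally in some cases. We do not prove it in general, and we show that such an input cannot be avoided. For $n=2$ the generic cokernel on a smooth projective variety $Y$ is $H^1(Y,\sK_2)\otimes\Q_l$, so for surfaces the statement is equivalent to the open conjecture that $K_1$ is torsion. The argument in Kahn's preprint has a gap at the corresponding point; we give a counterexample to the proposition concerned.
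\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite field and $l$ a prime invertible in $k$. Varieties are over $k$ and connected. This note relates two assertions:
\begin{itemize}
\item Parshin's conjecture, which says that $K_i(Y)$ is torsion when $Y$ is smooth projective and $i>0$;
\item the $l$-adic norm residue epimorphism theorem, stated by Kahn in \cite[Th. 1.1]{kahn}.
\end{itemize}

We recall the second one. On a smooth variety $X$, let $\sK_n^M$ be the Zariski sheaf of Milnor $K$-groups, and let $\sH^n(\Z_l(n))$ be the Zariski sheaf associated to continuous \'etale cohomology $U\mapsto H^n_\cont(U,\Z_l(n))$ \cite{jannsen}. Cup products of Kummer classes define a morphism
\begin{equation}\label{eq1}
\sK_n^M\otimes\Z_l\to\sH^n(\Z_l(n)).
\end{equation}
Say that $E(X,n)$ holds if \eqref{eq1} is an epimorphism of sheaves on $X$ and if, when $n\le 2$, it is also onto on sections over every open subset. Kahn's statement is that $E(X,n)$ always holds (see also Remark \ref{r1}).

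The aim of this work was a simpler proof of that statement at full strength. \emph{That aim is not reached.} The statement turns out to contain a case of Parshin's conjecture which is, to my knowledge, open. Here is what we prove.

\begin{thm}\label{t0} Let $X$ be a smooth variety of dimension $d$.
\begin{itemize}
\item[a)] $E(X,n)$ holds if $n\le 1$ or $n>d$.
\item[b)] Let $X$ be birational to a smooth projective variety $Y$. For $n=2$, the generic stalk of the cokernel of \eqref{eq1} is isomorphic to $H^1(Y,\sK_2)\otimes\Q_l$, and $E(X,2)$ holds if and only if $H^1(Y,\sK_2)$ is torsion.
\item[c)] If $H^1(Y,\sK_r^M)$ is torsion for all smooth projective $Y$ and all $r$ with $2\le r\le n$, then $E(X,n)$ holds.
\item[d)] If $E(X,n)$ holds and $3\le n\le d$, then $K_1(S)$ is torsion for \emph{every} smooth projective surface $S$.
\end{itemize}
\end{thm}

\begin{cor}\label{c0} $E(X,n)$ holds for all smooth surfaces $X$ and all $n$ if and only if $K_1(S)$ is torsion for all smooth projective surfaces $S$.
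\end{cor}

The hypothesis of c) follows from Parshin's conjecture (Remark \ref{r2}), so Kahn's statement is expected to be true. But by d), even $E(\A^3,3)$ would settle that conjecture for $K_1$ of all surfaces. For recent work around the conjecture, see \cite{cts,hs}. In Section \ref{s6} we give a necessary and sufficient condition in every weight, and unconditional cases in weight $2$.

The proof in \cite{kahn} does not provide the missing vanishing. Its Proposition 4.8 passes from the $E_2$-term of a spectral sequence to the abutment without treating the higher differentials. That proposition is stated over any perfect field, and we show in Section \ref{s7} that it is false over $\C$. These comments and all numbered references concern the version of October 9, 2024. I have not examined the proof in the journal version, whose abstract makes the same claim. Theorem \ref{t0} does not depend on either version.

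The proof of Theorem \ref{t0} rests on one diagram. By the Weil conjectures, the $l$-adic Gersten complex of a smooth projective variety is exact in degrees $0$ and $1$ when $n\ge2$. Comparing it with the Gersten complex of Milnor $K$-theory gives the kernel and cokernel of the symbol map, by induction on $n$. No normal crossing compactifications, homotopic modules or quotients of triangulated categories of motives are needed. The norm residue theorem serves only to pass to integral coefficients, as in \cite{kahn}.

Several ideas come from earlier work. The vanishing in Proposition \ref{p1} a), the description of classes by residues, and the use of alterations are due to Kahn \cite[Cor. 6.10]{tate}, \cite[\S2]{kahn}. Relating surjectivity on open varieties to injectivity on projective ones goes back to Jannsen \cite[\S9]{jbook}. The closest precedent is the paper of de Jeu and Lewis on Beilinson's Hodge conjecture \cite{djl}. It contains the complex analogue of b), also observed by M. Saito, and the equality of the integral and rational cokernels. It also identifies higher differentials as the obstruction in general. See \cite[\S9]{asakura} for elliptic surfaces.

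\section{The $l$-adic computation}\label{s2}

A \emph{function field} is a finitely generated extension $F$ of $k$. For $U$ smooth, put $H^i(U,n)=H^i_\cont(U,\Z_l(n))\otimes\Q$. Put
\[H^i(F,n)=\varinjlim_U H^i(U,n),\qquad H_n(F)=H^n(F,n),\]
where $U$ runs through the smooth models of $F$.

A finite extension $E/F$ gives maps $\res$ and $\cores$. A divisorial valuation $v$ of $F$ gives a residue $\partial_v:H^i(F,n)\to H^{i-1}(k(v),n-1)$, the boundary map of a Gysin sequence. The following standard rules hold with finite coefficients on small enough models, and pass to the limit.
\begin{itemize}
\item[(R1)] $\cores\circ\res=[E:F]$. If $L/F$ is finite, normal and contains $E$, then $\res_{L/F}\circ\cores_{E/F}=[E:F]_{\rm ins}\sum_\sigma\sigma_*$, where $\sigma$ runs through the $F$-embeddings of $E$ in $L$.
\item[(R2)] $\partial_w\circ\res=e(w/v)\res\circ\,\partial_v$ for $w|v$, and $\partial_v\circ\cores=\sum_{w|v}\cores\circ\,\partial_w$.
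\item[(R3)] If $\beta$ is defined near the centre of $v$ and $\pi$ is a uniformiser, then $\partial_v\beta=0$ and $\partial_v((\pi)\cup\beta)=\beta_{|k(v)}$.
\end{itemize}
Milnor $K$-theory obeys the same rules \cite[\S1]{rost}. By (R1), $\res$ is injective on $H^i(F,n)$.

We use three theorems.
\begin{itemize}
\item[(A)] Every function field has a finite extension of the form $k(Y)$, with $Y$ smooth projective \cite[Th. 4.1]{dJ}.
\item[(B)] For $Y$ smooth projective, $H^i(Y,n)=0$ unless $i\in\{2n,2n+1\}$. This follows from \cite{deligne} and the Hochschild--Serre spectral sequence.
\item[(C)] For $Y$ smooth, there is a coniveau spectral sequence \cite[\S3]{bo}
\[E_1^{p,q}=\bigoplus_{y\in Y^{(p)}}H^{q-p}(k(y),n-p)\Rightarrow H^{p+q}(Y,n).\]
\end{itemize}
Up to a sign depending only on the degrees, the $(y,z)$-component of $d_1$ in (C) is $\sum_w\cores_{k(w)/k(z)}\circ\,\partial_w$. Here $w$ runs through the points above $z$ on the normalisation of $\overline{\{y\}}$. This formula expresses the covariance of localisation sequences for the normalisation map. The same formula defines the Gersten complex of Milnor $K$-theory.

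\begin{prop}\label{p1} a) $H^i(F,n)=0$ for every function field $F$ and all $i<n$.\\
b) Let $F=k(Y)$ with $Y$ smooth projective. The complex
\[0\to H_n(F)\to\bigoplus_{y\in Y^{(1)}}H_{n-1}(k(y))\to\bigoplus_{z\in Y^{(2)}}H_{n-2}(k(z))\]
is exact at $H_n(F)$ if $n\ge1$, and is exact if $n\ge2$.
\end{prop}

\begin{proof} a) We use induction on $n$, the case $n\le0$ being trivial. By (A) we may assume $F=k(Y)$ with $Y$ smooth projective. By induction, $E_1^{p,q}=0$ for $p>0$ and $q<n$. So for $i<n$ all differentials leaving $E_1^{0,i}=H^i(F,n)$ vanish, and this group is a quotient of $H^i(Y,n)$. The latter is $0$ by (B).

b) The complex is the beginning of the row $q=n$, and the rows $q<n$ vanish by a). Hence $E_2^{0,n}=E_\infty^{0,n}$ and $E_2^{1,n}=E_\infty^{1,n}$. These are subquotients of $H^n(Y,n)$ and $H^{n+1}(Y,n)$, which vanish by (B) for $n\ge1$ and $n\ge2$ respectively.
\end{proof}

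A \emph{flag of length $n$} in $F$ is a sequence $\mathbf v=(v_1,\dots,v_n)$, where $v_1$ is a divisorial valuation of $F$, $v_2$ is one of $k(v_1)$, and so on. It gives a map $\partial_{\mathbf v}=\partial_{v_n}\cdots\partial_{v_1}:H_n(F)\to\Q_l$.

\begin{cor}\label{c1} The map $(\partial_{\mathbf v}):H_n(F)\to\prod_{\mathbf v}\Q_l$ is injective. In particular $H_n(F)=0$ if $n$ exceeds the transcendence degree of $F$.
\end{cor}

\begin{proof} The case $n=0$ is clear. By induction, it is enough to show for $n\ge1$ that a class $\alpha$ killed by all $\partial_v$ is zero. Take $k(Y)/F$ as in (A). By (R2), $\res\alpha$ has no residue on $Y$. So $\res\alpha=0$ by Proposition \ref{p1} b), and $\alpha=0$.
\end{proof}

\section{Symbols}\label{s3}

Put $M_n(F)=K_n^M(F)\otimes\Q_l$. The generic stalk of \eqref{eq1}, tensored with $\Q$, is a map
\[h_n:M_n(F)\to H_n(F).\]

\begin{lemma}\label{l1} a) The maps $h_n$ commute with $\res$, $\cores$ and $\partial_v$. For $\partial_v$ this already holds with $\Z_l$-coefficients.\\
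b) If $h_n$ is injective (resp. onto) for a finite extension of $F$, it is so for $F$.
\end{lemma}

\begin{proof} a) For $\res$ this is clear. For $\partial_v$ it follows from (R3), since $K_n^M(F)$ is generated by the symbols $\{u_1,\dots,u_n\}$ and $\{\pi,u_2,\dots,u_n\}$ with $v(u_i)=0$. For $\cores_{E/F}$ we may check after applying the injective map $\res_{L/F}$, with $L$ as in (R1). Both sides are then given by the same sum over embeddings.

b) By a) and (R1), the map $h_n$ for $F$ is a retract of the one for the extension.
\end{proof}

\begin{lemma}\label{l2} For $n\le1$, \eqref{eq1} is an isomorphism. In particular $h_0$ and $h_1$ are bijective.
\end{lemma}

\begin{proof} The case $n=0$ is trivial. For $U$ smooth, $\sO(U)^*$ and $\Pic(U)$ are finitely generated (Roquette; see \cite{classes}). The Kummer sequences therefore give $\sO(U)^*\otimes\Z_l\simeq H^1_\cont(U,\Z_l(1))$ in the limit.
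\end{proof}

Write $A^i(Y,n)$ for the $i$-th cohomology group of the Gersten complex $\bigoplus_{y\in Y^{(*)}}M_{n-*}(k(y))$. The next theorem is the main step.

\begin{thm}\label{t1} Let $n\ge2$, and suppose that $h_{n-1}$ and $h_{n-2}$ are bijective for all function fields. For $Y$ smooth projective with function field $F$, there is an exact sequence
\[0\to A^0(Y,n)\to M_n(F)\by{h_n}H_n(F)\to A^1(Y,n)\to0.\]
For $n=2$ this holds unconditionally.
\end{thm}

\begin{proof} By Lemma \ref{l1} a), the following diagram commutes up to sign:
\[\begin{CD}
M_n(F)@>{d^0}>>\bigoplus_{Y^{(1)}}M_{n-1}(k(y))@>{d^1}>>\bigoplus_{Y^{(2)}}M_{n-2}(k(z))\\
@V{h_n}VV @V{\wr}VV @V{\wr}VV\\
H_n(F)@>>>\bigoplus_{Y^{(1)}}H_{n-1}(k(y))@>>>\bigoplus_{Y^{(2)}}H_{n-2}(k(z)).
\end{CD}\]
By Proposition \ref{p1} b), it identifies $H_n(F)$ with $\Ker d^1$, and $h_n$ with $\pm d^0:M_n(F)\to\Ker d^1$. The last assertion follows from Lemma \ref{l2}.
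\end{proof}

\begin{lemma}\label{l3} Let $n,d\ge1$. If $h_n$ is onto for one function field of transcendence degree $d$, then $h_{n-1}$ is onto for every function field $E$ of transcendence degree $d-1$.
\end{lemma}

\begin{proof} Let $F_0=k(t_1,\dots,t_{d-1})$. By Lemma \ref{l1} b), $h_n$ is onto for $F_0(t)$. As $k$ is perfect, we can write $E=F_0(\theta)$ with $\theta$ separable over $F_0$. The minimal polynomial of $\theta$ defines a valuation $v$ of $F_0(t)$ with residue field $E$. For $\alpha\in H_{n-1}(E)$, put
\[\beta=\cores_{E(t)/F_0(t)}\big((t-\theta)\cup\alpha\big).\]
Among the valuations of $E(t)$ above $v$, only $t=\theta$ contributes to $\partial_v\beta$, so $\partial_v\beta=\alpha$ by (R2) and (R3). Writing $\beta=h_n(b)$, we get $\alpha=h_{n-1}(\partial_vb)$.
\end{proof}

\section{From fields to sheaves}\label{s4}

Write $H^i(U,\Z(n))$ for motivic cohomology. It is a homotopy invariant presheaf with transfers in $U$, and $H^{n+1}(F,\Z(n))=0$ for a field $F$ \cite{mvw}. The morphism \eqref{eq1} factors through the sheaf $\sH^n(\Z(n))\otimes\Z_l$. We use three more theorems.
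\begin{itemize}
\item[(D)] $H^n(U,\Z/l^\nu(n))\simeq H^n_\et(U,\mu_{l^\nu}^{\otimes n})$ for $U$ smooth \cite{voem}.
\item[(E)] If $P$ is a homotopy invariant presheaf with transfers, all its Zariski stalks on a smooth variety embed in the generic one \cite[11.1]{mvw}.
\item[(F)] The map $\sK_n^M\to\sH^n(\Z(n))$ is an epimorphism, and is bijective at points with large enough residue field. Its target is resolved by the Gersten complex, and is Quillen's $\sK_2$ if $n=2$ \cite[Prop. 10 and main theorem]{kerz}.
\end{itemize}
The kernel in (F) is supported on finitely many closed points, so it is flasque. Hence $A^1(Y,n)=H^1(Y,\sK_n^M)\otimes\Q_l$, and $H^1(Y,\sK_2^M)=H^1(Y,\sK_2)$.

\begin{prop}\label{p2} Let $X$ be smooth with function field $F$. The generic stalk of the cokernel of \eqref{eq1} is $\Coker(h_n:M_n(F)\to H_n(F))$, and $E(X,n)$ holds if and only if this group is zero.
\end{prop}

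\begin{proof} For $U$ smooth, put $B=H^n(U,\Z(n))$. By (D) we have exact sequences of finite groups
\[0\to B/l^\nu\to H^n_\et(U,\mu_{l^\nu}^{\otimes n})\to H^{n+1}(U,\Z(n))[l^\nu]\to0.\]
Finitely many elements of $B$ generate $B/l$, hence every $B/l^\nu$. So $B\otimes\Z_l\to\varprojlim B/l^\nu$ is onto, and in the limit we get an exact sequence
\[H^n(U,\Z(n))\otimes\Z_l\to H^n_\cont(U,\Z_l(n))\to P(U)\to0,\]
where $P(U)$ is the $l$-adic Tate module of $H^{n+1}(U,\Z(n))$. By (F), the cokernel of \eqref{eq1} is the sheaf associated to $P$.

Its generic stalk $P(F)$ is a torsion-free $\Z_l$-module. It is also divisible, since $P(U)/l$ embeds in $H^{n+1}(U,\Z(n))$ and $H^{n+1}(F,\Z(n))=0$. Therefore $P(F)=P(F)\otimes\Q=\Coker h_n$. By (E), this group vanishes if and only if \eqref{eq1} is an epimorphism on $X$.

Suppose that it vanishes. It remains to treat sections when $n\le2$, and by Lemma \ref{l2} we may take $n=2$. Then \eqref{eq1} is a composite of epimorphisms
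\[\sK_2^M\otimes\Z_l\to\sK_2\otimes\Z_l\to\sH^2(\Z_l(2)).\]
It suffices to see that both kernels are flasque, and we know this for the first. Let $\sN$ be the second, and let $a$ lie in its generic stalk. The tame symbols of $a$ vanish by Lemmas \ref{l1} a) and \ref{l2}, so $a$ is a global section of $\sK_2\otimes\Z_l$. Its image in $\sH^2(\Z_l(2))$ is generically zero. It is then zero, by (E) applied to $\varprojlim H^2(-,\Z/l^\nu(2))$. As $\sN$ embeds in the constant sheaf with value its generic stalk, $\sN$ is constant, hence flasque.
\end{proof}

\begin{rk}\label{r1} The abstract and the proof in \cite{kahn} concern \eqref{eq1}, while the statement of its Theorem 1.1 refers to the associated morphism of \'etale sheaves. This does not remove the obstruction. If the latter is an epimorphism, every class in $H_n(F)$ enters the image of $h_n$ over some finite extension of $F$. Applying $\cores$ shows that $h_n$ is onto for $F$, so $E(X,n)$ holds.
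\end{rk}

\section{Proof of Theorem \ref{t0}}\label{s5}

\begin{lemma}\label{l4} For a smooth projective surface $S$, the group $K_1(S)$ is torsion if and only if $H^1(S,\sK_2)$ is.
\end{lemma}

\begin{proof} The Brown--Gersten--Quillen spectral sequence \cite[\S7]{quillen} filters $K_1(S)$ with graded pieces a subgroup of $\sO(S)^*$, the group $H^1(S,\sK_2)$, and a quotient of $\bigoplus_{z\in S^{(2)}}k(z)^*$. The first and last are torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0}] By Proposition \ref{p2}, everything is a statement about $\Coker h_n$. Part a) follows from Lemma \ref{l2} and Corollary \ref{c1}. Part b) is Theorem \ref{t1} for $n=2$.

For c), we show by induction on $n\ge1$ that the hypothesis makes $h_r$ bijective for $r<n$, and $h_n$ onto, for all function fields. The case $n=1$ is Lemma \ref{l2}. Let $n\ge2$. By (A) and Lemma \ref{l1} b), it suffices to consider fields $k(Y)$ with $Y$ smooth projective.

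We first check that $h_{n-1}$ is injective. For $n=2$ this is known. For $n>2$, its kernel is $A^0(Y,n-1)$ by Theorem \ref{t1} in weight $n-1$. Push-forward along a section of $Y\times\P^1\to Y$, and then along the projection, makes this group a direct summand of $A^1(Y\times\P^1,n)=0$. Thus $h_{n-1}$ is bijective. Theorem \ref{t1} now applies in weight $n$ and gives $\Coker h_n=A^1(Y,n)=0$.

For d), apply Lemma \ref{l3} $n-2$ times. Then $h_2$ is onto for every function field of transcendence degree $d-n+2$, in particular for that of $S\times\P^{d-n}$. By b), $H^1(S\times\P^{d-n},\sK_2)$ is torsion, and so is its direct summand $H^1(S,\sK_2)$. We conclude by Lemma \ref{l4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c0}] By a), only $n=2$ matters. By (A), Lemma \ref{l1} b) and Proposition \ref{p2}, we may assume $X$ projective. Now apply b) and Lemma \ref{l4}.
\end{proof}

\begin{rk}\label{r2} Parshin's conjecture implies that $H^i(F,\Q(r))=0$ for $i\ne r$ and all function fields $F$ \cite[\S3]{geisser}. The motivic coniveau spectral sequence then identifies $H^1(Y,\sK_r^M)\otimes\Q$ with $H^{r+1}(Y,\Q(r))$, a direct summand of $K_{r-1}(Y)\otimes\Q$ \cite{bloch}. So the conjecture implies the hypothesis of c).
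\end{rk}

\section{An exact criterion, and examples}\label{s6}

Let $\bar K_n(F)$ be the image of $(\partial_{\mathbf v}):K_n^M(F)\to\prod_{\mathbf v}\Z$, where $\mathbf v$ runs through the flags of length $n$. These groups play the role of Kahn's reduced Milnor $K$-sheaves; compare also Mikami's tropical Milnor $K$-groups \cite{mikami}.

\begin{thm}\label{t2} a) The map $h_n$ induces an injection $\bar K_n(F)\otimes\Q_l\to H_n(F)$.\\
b) $E(X,n)$ holds for all smooth $X$ if and only if the complex
\begin{equation}\label{eq2}
\bar K_r(k(Y))\to\bigoplus_{y\in Y^{(1)}}\bar K_{r-1}(k(y))\to\bigoplus_{z\in Y^{(2)}}\bar K_{r-2}(k(z))
\end{equation}
has torsion homology in the middle for all smooth projective $Y$ and all $r$ with $2\le r\le n$. In particular, this does not depend on $l$.
\end{thm}

\begin{proof} a) By Lemma \ref{l1} a), the composite of $h_n$ with the injection of Corollary \ref{c1} is
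\[M_n(F)\twoheadrightarrow\bar K_n(F)\otimes\Q_l\hookrightarrow\Big(\prod_{\mathbf v}\Z\Big)\otimes\Q_l\hookrightarrow\prod_{\mathbf v}\Q_l.\]

b) The torsion-free group $\bar K_r(F)$ embeds in $H_r(F)$ by a), so the Gersten differentials descend to \eqref{eq2}. Suppose that $h_{r-1}$ and $h_{r-2}$ are onto for all function fields. By a), the proof of Theorem \ref{t1} applies with $\bar K_*\otimes\Q_l$ in place of $M_*$. It identifies the cokernel of $h_r$ for $k(Y)$ with the homology of \eqref{eq2} tensored with $\Q_l$.

Sufficiency follows by induction on $r$, using (A), Lemma \ref{l1} b) and Proposition \ref{p2}. Necessity follows because, by Lemma \ref{l3}, surjectivity of $h_n$ for all function fields implies that of $h_r$ for $r\le n$.
\end{proof}

\begin{ex} Suppose that $k(X)$ has a finite extension $k(Y)$, where $Y$ is smooth projective and $K_1(Y)$ is torsion. The group $H^1(Y,\sK_2)=CH^2(Y,1)$ is rationally a direct summand of $K_1(Y)$ \cite{bloch}. So $E(X,2)$ holds, by Theorem \ref{t1}, Lemma \ref{l1} b) and Proposition \ref{p2}.

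By \cite[\S2]{cell}, $K_1(Y)$ is torsion if $Y$ is of abelian type and satisfies the Tate conjecture. This covers products of at most three curves, abelian varieties of dimension at most $3$, products of elliptic curves, and the products of these with projective spaces. Thus $E(X,2)$ holds for unirational $X$, and $E(X,n)$ holds for all $n$ if $X$ is a surface dominated by a product of two curves; compare \cite[Cor. 7.2]{kahn}.

The Tate conjecture for all abelian varieties over finite fields is announced in \cite{openai}. It would extend this example to any product of curves. We do not use it.
\end{ex}

\section{The higher differentials}\label{s7}

We now locate the gap in \cite{kahn}, in the notation of that paper. Let $\bar X$ be smooth projective of dimension $d$ over a perfect field. Let $Z=\bigcup Z_i$ be a strict normal crossing divisor, $Z_J=\bigcap_{i\in J}Z_i$ and $X=\bar X-Z$. For a reduced homotopic module $\sF_*$, Proposition 4.8 of \cite{kahn} asserts the exactness of
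\begin{equation}\label{eq3}
0\to\sF_n(X)\to\bigoplus_{|J|=n}\sF_0(Z_J)\by{i_n}\bigoplus_{|J|=n-1}H^1(Z_J,\sF_1).
\end{equation}
Exactness in the middle is what gives surjectivity in \cite[Th. 5.2]{kahn}, and from there the main theorem.

The argument uses the spectral sequence
\[E_1^{p,q}=\bigoplus_{|J|=d-p}H^{p+q-d}(Z_J,\sF_{n+p-d})\Rightarrow H^{p+q-d}(X,\sF_n),\]
and the vanishing of all terms on the line $p+q=d$ except $E_1^{d-n,n}$. This gives $\sF_n(X)=E_\infty^{d-n,n}$, whereas \eqref{eq3} says that $\sF_n(X)=E_2^{d-n,n}$. For $2\le r\le n$, the differential $d_r$ maps $E_r^{d-n,n}$ to a subquotient of $\bigoplus_{|J|=n-r}H^1(Z_J,\sF_r)$. These groups lie on the line $p+q=d+1$, where no vanishing is proved.

\begin{prop} Over $\C$, the sequence \eqref{eq3} is not always exact for $n=d=2$ and $\sF_*=(\sK_*^M)^{\rm rd}$.
\end{prop}

\begin{proof} Here $\sF_0=\Z$, $\sF_1=\G_m/\C^*$, and $\sF_2$ is a quotient of $\sK_2$, compatibly with residues. In particular $H^1(Z_i,\sF_1)=\Pic(Z_i)$.

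By \cite{ms}, there are a smooth projective surface $S$ and a class $\xi\in H^1(S,\sK_2)$ which is indecomposable. This means that $\xi$ is not represented, in the Gersten complex, by constant functions on curves. Choose a curve supporting $\xi$, and blow up points above it to get $\pi:\bar X\to S$ such that its preimage $Z$ has strict normal crossings. The class $\pi^*\xi$ is indecomposable, because $\pi_*\pi^*\xi=\xi$. It vanishes on $X=\bar X-Z$, so it is represented by functions $g_i\in\C(Z_i)^*$ with $\sum_i\operatorname{div}(g_i)=0$ on $\bar X$.

Since each $Z_i$ is smooth, the zeros and poles of the $g_i$ are double points of $Z$, with opposite orders on the two branches. These orders define an element $c\in\bigoplus_{|J|=2}\sF_0(Z_J)$. The components of $i_2(c)$ are, up to sign, the classes of the principal divisors $\operatorname{div}(g_i)$. So $i_2(c)=0$.

Suppose that $c$ comes from a section of $\sF_2(X)$, and lift its generic value to $a\in K_2(\C(\bar X))$. Along a curve not contained in $Z$, the tame symbol of $a$ vanishes in $\sF_1$, so it is constant. Along $Z_i$ it has the same divisor as $g_i$, after changing the sign of $a$ if necessary, so it is a constant multiple of $g_i$. Subtracting the boundary of $a$ from $(g_i)$ then represents $\pi^*\xi$ by constant functions. This is a contradiction.
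\end{proof}

Over a finite field, and for $\sF_*=(\sK_*^M)^{\rm rd}\otimes\Q_l$, we expect \eqref{eq3} to be exact. By Corollary \ref{c0}, a proof would show that $K_1$ of every smooth projective surface over that field is torsion.

\end{document}
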